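\documentclass[preprint,aps,prd,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\allowdisplaybreaks
\begin{document}
\title{Light-quark fragmentation contributions of order $\bm{\alpha_s^5}$
to hadroproduction of $\bm{J/\psi}$, $\bm{\chi_{cJ}}$, and
$\bm{\psi(2S)}$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate, in nonrelativistic QCD, the order-$\alpha_s^3$
fragmentation functions of a light quark into a heavy-quark pair in the
${}^3P_J^{[1]}$ and ${}^3P_J^{[8]}$ channels. The results cover every
helicity of the $\chi_{cJ}$, $J/\psi$, and $\psi(2S)$, and their Mellin
moments are obtained in closed form. They supply the last unknown
light-parton term of order $\alpha_s^5$ in the unpolarized leading-power
cross sections in these channels. We also obtain analytic moments for
the ${}^1S_0^{[1,8]}$ channels. At the moment that governs
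hadroproduction, and at the initial scale $2m_c$, most of the new
functions are at most a few percent of the leading-order gluon
functions. The longitudinal ${}^3P_J^{[8]}$ channel is an exception.
There the quark function is about half as large as the gluon function,
and its sign is opposite to that of the leading-logarithmic
approximation that has been used for it.
\end{abstract}
\maketitle

\section{Introduction}

At leading power (LP) in $m^2/p_T^2$, where $m$ is the heavy-quark mass,
the cross section for a quarkonium with transverse momentum $p_T$ is a
convolution of parton-production cross sections (PPCSs) with
fragmentation functions (FFs) \cite{CS}. The factorization conjecture of
nonrelativistic QCD (NRQCD) \cite{BBL} expresses each FF through
perturbative coefficients and long-distance matrix elements (LDMEs).
Bodwin, Chao, Chung, Kim, Lee, and Ma \cite{Source}, extending
Ref.~\cite{BCKL}, used this framework to go beyond the fixed-order
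predictions of order $\alpha_s^4$ for the $J/\psi$, $\chi_{cJ}$, and
$\psi(2S)$. They combined PPCSs through order $\alpha_s^3$ with FFs
through order $\alpha_s^2$ and resummed the leading logarithms of
$p_T^2/m^2$. This gives only part of the LP term of order $\alpha_s^5$.
They called for a calculation of the rest, particularly in the
${}^3P_J^{[8]}$ channel.

Much of the gluon part has since been found. The order-$\alpha_s^3$
gluon FFs are known for ${}^1S_0^{[1,8]}$ \cite{S0}, for unpolarized
${}^3P_J^{[1,8]}$ \cite{ZMMC}, and, away from the endpoint, for
${}^3S_1^{[8]}$ \cite{FJS}. Threshold double logarithms \cite{CKL} and
relativistic corrections to the $P$-wave gluon FFs \cite{HKZ} are also
available.

Less is known about light quarks. Their ${}^1S_0$ and ${}^3P_J$ FFs
vanish at order $\alpha_s^2$ \cite{MQZ1}. In Ref.~\cite{Source} these
FFs arise only through evolution, and a recent global analysis also
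generates its light-quark FFs in that way \cite{BLLR}. At order
$\alpha_s^3$, fragmentation into the $\eta_c$ was studied in
Ref.~\cite{EHV}. Zheng, Zhang, and Wu \cite{ZZW} obtained the
corresponding $\overline{\rm MS}$ FF as a two-dimensional integral,
which they evaluated numerically. Theirs is the work closest to ours. We
know of no calculation for the $P$ waves, in which a soft divergence
accompanies the ultraviolet one and the pair can be polarized.

Here we carry out that calculation analytically. We resolve the process
into the emission and the decay of a transverse or longitudinal virtual
gluon. This idea is familiar from $J/\psi$ production in $Z$ decay
\cite{HMS} and from virtual-photon fragmentation \cite{QZBL}, and the
two-gluon vertex of a $P$-wave pair has long been known \cite{KKS}. What
is new is the renormalized, helicity-resolved quark FF.

Section~\ref{sec:LP} identifies the missing term and states the main
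formula, which is derived in Sec.~\ref{sec:comp}.
Section~\ref{sec:res} contains the explicit functions, the checks, and
an estimate of the size of the corrections. We discuss what remains open
in Sec.~\ref{sec:sum}. The integrals are collected in the Appendix.

\section{Corrections of order $\bm{\alpha_s^5}$ at leading power
\label{sec:LP}}

Let $d\hat\sigma_i^{(k)}$ and $D_{i\to n}^{(k)}$ be the terms of order
$\alpha_s^k$ in the PPCS for parton $i$ and in its FF into a pair
$Q\bar Q(n)$. For $n={}^1S_0$ or ${}^3P_J$, the gluon FF starts at order
$\alpha_s^2$ and the light-quark FF at order $\alpha_s^3$. The
light-parton contribution of order $\alpha_s^5$ is therefore
\begin{equation}
d\sigma_n^{{\rm LP}(5)}
=d\hat\sigma_g^{(3)}\otimes D_{g\to n}^{(2)}
+d\hat\sigma_g^{(2)}\otimes D_{g\to n}^{(3)}
+\sum_{i=q,\bar q}d\hat\sigma_i^{(2)}\otimes D_{q\to n}^{(3)}.
\label{LP5}
\end{equation}
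Reference~\cite{Source} contains the first term and the logarithmic
parts of the other two. For unpolarized pairs, the second term follows
from Refs.~\cite{S0,ZMMC}. We compute the third.

We normalize the LDMEs as in Ref.~\cite{BBL}, use heavy-quark spin
symmetry, and label the channels as follows.
\begin{itemize}
\item $n=S$ is the coefficient of $\langle{\cal O}({}^1S_0)\rangle$.
\item $n=J\lambda$ is the coefficient of
$\langle{\cal O}^{\chi_{c0}}({}^3P_0^{[1]})\rangle$ for a $\chi_{cJ}$,
summed over helicities of modulus $\lambda$. The single label $n=J$
denotes the sum over all helicities.
\item $n=\psi$ and $n=\psi_L$ are the coefficients of
$\langle{\cal O}^{\psi}({}^3P_0^{[8]})\rangle$ for a spin-summed and a
longitudinal $J/\psi$ or $\psi(2S)$.
\end{itemize}
We set $M=2m$ and define
\begin{equation}
\kappa_n=\frac{\alpha_s^2\,{\cal C}}{(N_c^2-1)m^5},\qquad
{\cal C}^{[1]}=\frac{C_F}{2N_c},\qquad
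{\cal C}^{[8]}=\frac{N_c^2-4}{4N_c},
\end{equation}
with $m^3$ in place of $m^5$ for $n=S$. With $\bar y=1-y$ and
$p(y)=(1+\bar y^2)/y$, our result in the $\overline{\rm MS}$ scheme is
\begin{align}
D^{(3)}_{q\to n}(z,\mu_f)=\frac{\alpha_sC_F}{2\pi}\,\kappa_n
\int_z^1\frac{dy}{y}\bigg\{&
\Big[p(y)\Big(\ln\frac{\mu_f^2}{\bar yM^2}-1\Big)-y\Big]g_n(z/y)
\nonumber\\
&-p(y)\,j_n(z/y)+\frac{2\bar y}{y}\,h_n(z/y)\bigg\}.
\label{main}
\end{align}
Here $\mu_f$ is the collinear factorization scale, and
$\kappa_ng_n=D^{(2)}_{g\to n}$ is the known gluon FF \cite{BY,BC,MQZ2}.
The function $j_n$ accounts for the virtuality of the intermediate
gluon, and $h_n$ accounts for its longitudinal polarization. All three
functions are listed in Sec.~\ref{sec:closed}.

\section{Computation of the light-quark fragmentation functions
\label{sec:comp}}

We work in $d=4-2\epsilon$ dimensions, with $\overline{\rm MS}$ scale
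$\mu$, in the gauge $\bar n\cdot A\equiv A^+=0$. The Wilson lines in the
definition of the FF \cite{CS} then drop out. The helicity axis
$\hat{\bm z}$ is fixed by $\bar n\propto(1,-\hat{\bm z})$ in the rest
frame of the pair.

\subsection{Contributing diagrams}

Let $\bm q$ be the momentum of the heavy quark in that frame. A single
gluon couples to $\bar u\gamma^\mu v$, which has no spin-singlet term
and no term linear in $\bm q$. Thus a ${}^1S_0$ or ${}^3P_J$ pair
requires two gluons on the heavy-quark line. There is no Born amplitude
of order $g_s^2$, and so there is no virtual correction of order
$\alpha_s^3$. The only process is
\begin{equation}
q(K)\to q(K')+g^*(k),\qquad g^*(k)\to Q\bar Q(P)+g(l),
\end{equation}
with the two orderings of the gluons on the heavy-quark line. We define
\begin{equation}
s=k^2,\qquad y=k^+/K^+,\qquad x=P^+/k^+=z/y,\qquad \eta=1-x.
\end{equation}

By charge conjugation, only the symmetric color matrix
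$\frac12\{T^a,T^c\}=\delta^{ac}/(2N_c)+\frac12d^{acb}T^b$ contributes to
these states. Squaring it, summing over $c$, and averaging over $a$
gives ${\cal C}/(N_c^2-1)$ for the singlet or octet LDME. The decay
current is Abelian and hence conserved.

\subsection{Emission of the virtual gluon}

The numerator of the gluon propagator is
\begin{equation}
-g^{\mu\nu}+\frac{k^\mu\bar n^\nu+\bar n^\mu k^\nu}{k^+}
=\sum_{T}e_T^\mu e_T^{\nu*}+e_L^\mu e_L^\nu,\qquad
e_L=-\frac{\sqrt s\,\bar n}{k^+},
\end{equation}
where $e_T\cdot k=e_T\cdot\bar n=0$. On the conserved decay current,
$e_L$ is equivalent to the unit longitudinal vector $e_L+k/\sqrt s$.

In terms of the lightlike vector $\bar K=K-K^2\bar n/(2K^+)$, the
light-quark line gives
\begin{equation}
H^{\mu\nu}
=\frac{{\rm Tr}[\slashed{\bar n}\slashed K\gamma^\nu\slashed K'
\gamma^\mu\slashed K]}{4K^+(K^2)^2}
=\frac{2(\bar K^\mu K'^\nu+\bar K^\nu K'^\mu
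-g^{\mu\nu}\bar K\cdot K')}{(K^2)^2}.
\end{equation}
In the frame $K_\perp=0$ we have $K^2=(k_\perp^2+\bar ys)/(y\bar y)$,
$\bar K\cdot K'=k_\perp^2/(2\bar y)$, and
$e_T\cdot\bar K=e_T\cdot K'=\bm e_T\cdot\bm k_\perp/y$.

Light-front boosts leave $\bar n$, $x$, and the helicities unchanged. We
may therefore integrate over $\bm k_\perp$ with the decay configuration
held fixed. The transverse-longitudinal element of $H$ is odd in
$\bm k_\perp$ and integrates to zero, and the transverse block becomes a
multiple of the unit matrix. The trace of that block and the
longitudinal element are
\begin{equation}
H_T=\frac{2y\bar y\,[p(y)-\epsilon y]\,k_\perp^2}
{(k_\perp^2+\bar ys)^2},\qquad
H_L=\frac{4\bar y^3s}{(k_\perp^2+\bar ys)^2}.
\end{equation}
We integrate them with the measure
$g_s^2C_F\,dy\,d^{d-2}k_\perp/[2(2\pi)^{d-1}y\bar y]$. The bare FF is
then
\begin{equation}
D^{\rm bare}_{q\to n}(z)=\frac{\alpha_sC_F}{2\pi}\sum_{A=T,L}
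\int_z^1\frac{dy}{y}\int ds\,f_A(y,s)\,\rho_A(z/y,s),
\label{spectral}
\end{equation}
where
\begin{subequations}
\begin{align}
f_T&=[p(y)-\epsilon y]\,(1-\epsilon)\Gamma(\epsilon)
\Big(\frac{\mu^2e^{\gamma_E}}{\bar ys}\Big)^{\epsilon},\\
f_L&=\frac{2\bar y}{y}\,\Gamma(1+\epsilon)
\Big(\frac{\mu^2e^{\gamma_E}}{\bar ys}\Big)^{\epsilon}.
\end{align}
\end{subequations}
The decay density is
$\rho_A\,ds\,dx=|{\cal M}_A|^2\,d\Phi_2\,ds/(2\pi s^2)$, where
$|{\cal M}_T|^2$ is averaged over the transverse polarizations. In four
dimensions the two-body phase space is $d\Phi_2=dx/(8\pi)$.

\subsection{Decay of the virtual gluon}

We will show in Sec.~\ref{sec:ren} that $\rho_A$ is needed only in four
dimensions, apart from its soft limit. In the rest frame of the pair,
let $p_{1,2}=(m,\pm\bm q)$, $l=tM(1,\hat{\bm l})$, and $r=s/M^2=1+2t$.
Let $e$ and $\varepsilon=(0,\bm\varepsilon)$ be the polarization vectors
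that are contracted with the virtual-gluon and real-gluon vertices.
Without color, couplings, and an overall phase, the amplitude is
\begin{align}
{\cal A}&=\bar u(p_1)\bigg[
\frac{(2p_1\cdot\varepsilon+\slashed\varepsilon\slashed l)\slashed e}
{2p_1\cdot l}
-\frac{\slashed e(2p_2\cdot\varepsilon+\slashed l\slashed\varepsilon)}
{2p_2\cdot l}\bigg]v(p_2)\nonumber\\
&=\frac{1}{mtM}\,\bar u\Big[-2(\bm q\cdot\bm\varepsilon)\slashed e
+\varepsilon_\mu l_\nu e_\rho\gamma^{[\mu\nu\rho]}
+\frac{\bm q\cdot\hat{\bm l}}{m}
\big((l\cdot e)\slashed\varepsilon-(\varepsilon\cdot e)\slashed l\big)
\Big]v+O(\bm q^2),
\end{align}
where $\gamma^{[\mu\nu\rho]}$ is the antisymmetrized product. Through
first order in $\bm q$, and with the Pauli spinors suppressed,
\begin{gather}
\bar u\gamma^0v=0,\qquad \bar u\gamma^iv=2m\sigma^i,\nonumber\\
\bar u\gamma^{[0ij]}v=2(\sigma^iq^j-q^i\sigma^j),\qquad
\bar u\gamma^{[ijk]}v=-2im\epsilon^{ijk}.
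\end{gather}
Writing $\bm e_\perp$ for the part of $\bm e$ that is orthogonal to
$\hat{\bm l}$, we obtain
\begin{subequations}
\label{amp}
\begin{align}
{\cal A}&=2i\,\bm\varepsilon\cdot(\hat{\bm l}\times\bm e)
+\frac{4}{tM}\,\sigma^iq^j\,{\cal T}^{ij},\\
{\cal T}^{ij}&=(1+t)e_\perp^i\varepsilon^j-t\varepsilon^ie_\perp^j
-t(\bm\varepsilon\cdot\bm e_\perp)\hat l^i\hat l^j
+[(1+t)\bm e\cdot\hat{\bm l}-te^0]\,\hat l^i\varepsilon^j.
\end{align}
\end{subequations}
The two terms of ${\cal A}$ are the ${}^1S_0$ and ${}^3P$ amplitudes.
Each vanishes for $e=k$.

\subsection{Helicity decomposition}

Take $\hat{\bm l}$ in the $xz$ plane, at an angle $\theta$ to
$\hat{\bm z}$, and define
\begin{equation}
a=\cos^2\tfrac\theta2,\quad b=1-a,\quad \beta=\sqrt{2ab},\quad
\xi=\eta+xa=a+\eta b,\quad \bar\xi=1-\xi=xb.
\end{equation}
The relation $l^+/P^+=2ta=\eta/x$ gives
\begin{equation}
t=\frac{\eta}{2xa},\qquad r=\frac{\xi}{xa}=\frac{\xi}{\xi-\eta},\qquad
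\frac{|dr|}{t^2}=\frac{4x}{\eta}\,da\quad\text{at fixed }x.
\label{kin}
\end{equation}
Let $\bm z_\pm=(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$ and
$\bm z_0=\hat{\bm z}$. The direction of the real gluon and its circular
polarization vectors are
\begin{equation}
\hat{\bm l}=\beta(\bm z_++\bm z_-)+(a-b)\bm z_0,\qquad
\bm\varepsilon_\pm=a\bm z_\pm-\beta\bm z_0-b\bm z_\mp.
\label{basis}
\end{equation}
By reflection symmetry it suffices to take
$\varepsilon=\varepsilon_+$. We expand
$e=\alpha_+\varepsilon_++\alpha_-\varepsilon_-+\alpha_0e_\parallel$,
where $e_\parallel=(t,(1+t)\hat{\bm l})/\sqrt r$. Since the unit tensor
is $\bm 1=\bm\varepsilon_+\bm\varepsilon_-
+\bm\varepsilon_-\bm\varepsilon_++\hat{\bm l}\hat{\bm l}$ in dyadic
notation, Eq.~(\ref{amp}) becomes
\begin{equation}
{\cal T}=(\alpha_+\bm\varepsilon_++r\alpha_-\bm\varepsilon_-
+\sqrt r\,\alpha_0\hat{\bm l})\,\bm\varepsilon_+-t\alpha_-\bm 1.
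\label{dyad}
\end{equation}

In the rest frame of $k$, the angle $\theta^*$ between $\hat{\bm l}$ and
the light-cone axis satisfies $\eta=(1-1/r)\cos^2(\theta^*/2)$. Hence
$\cos^2(\theta^*/2)=\xi$. Rotating through $\theta^*$, and setting
$\beta^*=(2\xi\bar\xi)^{1/2}=x\beta\sqrt r$, we find that the light-cone
states $+$, $-$, and $L$ have, respectively,
\begin{equation}
(\alpha_+,\alpha_-,\alpha_0)=(\xi,-\bar\xi,\beta^*),\quad
(-\bar\xi,\xi,\beta^*),\quad(-\beta^*,-\beta^*,\xi-\bar\xi).
\end{equation}
Inserting these values and Eq.~(\ref{basis}) into Eq.~(\ref{dyad}) gives
\begin{subequations}
\label{hel}
\begin{align}
xa\,{\cal T}_+&=x\xi\,\bm z_+\bm\varepsilon_+
+\tfrac12\eta\bar\xi\,\bm 1,\\
xa\,{\cal T}_-&=(a\bm z_--\eta\beta\bm z_0-\eta^2b\,\bm z_+)\,
\bm\varepsilon_+-\tfrac12\eta\xi\,\bm 1,\\
xa\,{\cal T}_L&=\sqrt{x\xi/a}\,\big[(a\bm z_0+\eta\beta\bm z_+)\,
\bm\varepsilon_++\tfrac12\eta\beta\,\bm 1\big].
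\end{align}
\end{subequations}

Denote by $[ij]$ the coefficient of $\bm z_i\bm z_j$ in ${\cal T}$, with
$\bm 1=\bm z_+\bm z_-+\bm z_-\bm z_++\bm z_0\bm z_0$. The projector
$\Pi$ onto a channel keeps the following orthonormal components:
\begin{align}
00&:\ ([+-]+[-+]+[00])/\sqrt3, &
10&:\ ([+-]-[-+])/\sqrt2,\nonumber\\
20&:\ (2[00]-[+-]-[-+])/\sqrt6, &
11&:\ ([\pm0]-[0\pm])/\sqrt2,\nonumber\\
22&:\ [++],\ [--], &
21&:\ ([\pm0]+[0\pm])/\sqrt2,\nonumber\\
\psi_L&:\ [0+],\ [00],\ [0-], &
\psi&:\ \text{all nine}.
\end{align}
The conversion to nonrelativistic normalization supplies a factor
$2M/(2m)^2=1/m$. Thus $\rho_A\,ds=\kappa_n\sum_\varepsilon
\|\Pi{\cal T}\|^2\,dr/(t^2r^2)$, and Eq.~(\ref{kin}) yields
\begin{gather}
\rho_A\,ds=\kappa_n\,\frac{4x}{\eta}\,W_A\,da,\qquad 0<a<1,\nonumber\\
W_T=\frac{\|\Pi{\cal T}_+\|^2+\|\Pi{\cal T}_-\|^2}{r^2},\qquad
W_L=\frac{2\|\Pi{\cal T}_L\|^2}{r^2}.
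\label{rho}
\end{gather}
For $n=S$, the first line holds with $W_A=t^2|\bm e_\perp|^2/r^2$. The
weights follow from Eq.~(\ref{hel}) and $xar=\xi$, and they are listed
in Table~\ref{tab:W}. For example, in channel $11$ the nonzero
components of $xa{\cal T}_\pm$ are $\beta\xi/\sqrt2$ times $-x$, $\eta$,
and $-1$. This gives $W_T=ab(1+x^2+\eta^2)=2ab(1-x\eta)$.

\begin{table}[ht]
\caption{\label{tab:W}Decay weights, with $\tau=\xi-3\eta/2$. The last
two columns give the soft weights $(w_\perp,w_\parallel)$ of
Sec.~\ref{sec:ren} for $A=T$ and $A=L$.}
\small
\begin{ruledtabular}
\begin{tabular}{lllcc}
$n$&$W_T$&$W_L$&$T$&$L$\\ \hline
$S$&$\eta^2(\xi^2+\bar\xi^2)/(4\xi^2)$&$\eta^2\bar\xi/\xi$
&$(0,0)$&$(0,0)$\\
$00$&$\tau^2(\xi^2+\bar\xi^2)/(3\xi^2)$&$4\bar\xi\tau^2/(3\xi)$
&$(\frac13,0)$&$(0,\frac13)$\\
$10$&$(\xi^2+\bar\xi^2)/2-2\eta ab$&$2\eta^2xb^3/\xi$
&$(\frac12,0)$&$(0,0)$\\
$11$&$2ab(1-x\eta)$&$xa[(a+2\eta b)^2+b^2]/\xi$
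&$(0,\frac12)$&$(1,0)$\\
$20$&$[\bar\xi^2+(\xi-6\eta ab/\xi)^2]/6$&$2\bar\xi(\xi-3a)^2/(3\xi)$
&$(\frac16,0)$&$(0,\frac23)$\\
$21$&$2ab(1-x\eta)-4\eta(1+\eta^2)(ab/\xi)^2$
&$xa[(a-2\eta b)^2+b^2]/\xi$&$(0,\frac12)$&$(1,0)$\\
$22$&$x^2a^2+(1+\eta^4)(ab/\xi)^2$&$4\eta^2xa^2b/\xi$
&$(1,0)$&$(0,0)$\\
$\psi_L$&$\eta^2(\xi^2+\bar\xi^2+8ab\bar\xi)/(4\xi^2)$
&$x(2a-4\eta ab+\eta^2b)/\xi$&$(0,0)$&$(2,1)$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Renormalization and NRQCD matching\label{sec:ren}}

The $\overline{\rm MS}$ counterterm of the quark FF is proportional to
$p\otimes D_{g\to n}$, and $D_{g\to n}=\int ds\,\rho_T$ in $d$
dimensions. Its entire effect on Eq.~(\ref{spectral}) is therefore to
subtract $p(y)(\mu^2/\mu_f^2)^\epsilon/\epsilon$ from $f_T$. The
subtracted kernels have the finite limits
\begin{equation}
\hat f_T=p(y)\Big(\ln\frac{\mu_f^2}{\bar ys}-1\Big)-y,\qquad
\hat f_L=\frac{2\bar y}{y}.
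\label{fhat}
\end{equation}
No divergence arises at large $s$, which corresponds to $a\to0$, because
the $W_A$ are bounded and $\ln r$ is integrable in $a$.

There remains the soft divergence at $\eta=0$. Each $W_A$ is a
polynomial in $a$, $\eta$, and $\eta/\xi$, and $\xi\geq\max(a,\eta)$.
Consequently, $\int da\,|W_A-W_A|_{\eta=0}|$ is $O(\eta\ln\eta)$, as is
$\int da\ln r$. Only the strict soft limit, in which $s=M^2$ and
${\cal T}^{ij}=e^i\varepsilon^j$, needs to be regulated.

Contract $\Pi^{ij,i'j'}e^ie^{i'*}$ with the projectors on the orbital
indices $jj'$ that are perpendicular and parallel to $\hat{\bm z}$, and
call the results $w_\perp$ and $w_\parallel$. After azimuthal averaging,
the polarization sum $\delta^{jj'}-\hat l^j\hat l^{j'}$ has the
eigenvalues $1-2ab/(1-\epsilon)$ and $4ab$ on these two subspaces. The
phase space acquires the factor
$(\mu^2e^{\gamma_E}/l_\perp^2)^\epsilon/\Gamma(1-\epsilon)$, with
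$l_\perp^2=M^2\eta^2b/a$ in the soft limit. The singular part of
$\rho_A$ is thus $\delta(s-M^2)$ times
\begin{align}
&\frac{4\kappa_n}{\eta^{1+2\epsilon}}
\frac{(\mu^2e^{\gamma_E}/M^2)^\epsilon}{\Gamma(1-\epsilon)}
\int_0^1da\Big(\frac ab\Big)^\epsilon
\Big[w_\perp\Big(1-\frac{2ab}{1-\epsilon}\Big)+4ab\,w_\parallel\Big]
\nonumber\\
&\quad=\frac{8\kappa_n}{3}\Big(\frac{\mu^2}{M^2}\Big)^\epsilon
\Big(w-\frac\epsilon2w_\perp\Big)
\Big(-\frac{\delta(\eta)}{2\epsilon}+\frac1{(1-x)_+}\Big)+O(\epsilon),
\label{soft}
\end{align}
where $w=w_\perp+w_\parallel$.

To match onto NRQCD, we subtract the order-$\alpha_s^2$ quark FF into
${}^3S_1^{[8]}$, multiplied by the one-loop LDME. In $d$ dimensions that
contribution is again given by Eq.~(\ref{spectral}), with the same
subtracted kernels and with
\begin{equation}
\rho_A\to\frac{\pi\alpha_s}{(N_c^2-1)m^3}\,\delta(\eta)\,
\delta(s-M^2)\,e^ie^{i'*}
\langle{\cal O}^{ii'}({}^3S_1^{[8]})\rangle.
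\label{S18}
\end{equation}
The renormalized one-loop LDME in a $P$-wave state is
\cite{BBL,BC,ZMMC}
\begin{equation}
\langle{\cal O}^{ii'}({}^3S_1^{[8]})\rangle
=-\frac{4\alpha_s{\cal C}}{3\pi m^2}\,\frac1\epsilon
\Big(\frac{\mu^2}{\mu_\Lambda^2}\Big)^\epsilon\,\Pi^{ij,i'j}\,
\langle{\cal O}({}^3P_0)\rangle,
\label{mix}
\end{equation}
where $\mu_\Lambda$ is the NRQCD factorization scale. The spin indices
are unchanged because the electric-dipole vertex does not act on spin.

The subtraction adds $4\kappa_nw(\mu^2/\mu_\Lambda^2)^\epsilon
\delta(\eta)/(3\epsilon)$ to Eq.~(\ref{soft}). The pole therefore
cancels within each $\rho_A$, before the convolution is taken. It
follows that the $O(\epsilon)$ terms of the kernels and of
$w_{\perp,\parallel}$ do not contribute. What survives is the plus
prescription and the endpoint term $\kappa_n\Delta_A\delta(\eta)$, with
\begin{equation}
\Delta_A=\frac83\Big[(w_\perp+w_\parallel)\ln\frac{M}{\mu_\Lambda}
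+\frac{w_\perp}{4}\Big].
\label{Delta}
\end{equation}
We now write $\ln s=\ln M^2+\ln r$ in Eq.~(\ref{fhat}) and use
$x\,da=d\xi$. Equation~(\ref{spectral}) becomes Eq.~(\ref{main}), with
\begin{subequations}
\label{ghj}
\begin{align}
g_n(x)&=\frac{4}{(1-x)_+}\int_\eta^1d\xi\,W_T+\Delta_T\,\delta(1-x),\\
h_n(x)&=\frac{4}{(1-x)_+}\int_\eta^1d\xi\,W_L+\Delta_L\,\delta(1-x),\\
j_n(x)&=\frac4\eta\int_\eta^1d\xi\,W_T\ln\frac{\xi}{\xi-\eta}.
\end{align}
\end{subequations}
This completes the derivation.

\section{Results for the fragmentation functions\label{sec:res}}

\subsection{Closed forms\label{sec:closed}}

We evaluate Eq.~(\ref{ghj}) with the formulas in the Appendix. The
expressions below hold for $x<1$. To obtain the distributions $g_n$ and
$h_n$, read each $1/\eta$ as $1/(1-x)_+$ and add the endpoint terms from
Eq.~(\ref{Delta}) and Table~\ref{tab:W}. We set $\ell=\ln\eta$. In every
channel,
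\begin{equation}
j_n=-g_n\ln x-B_n\,{\rm Li}_2(x)+U_n\,\ell+R_n,
\label{jform}
\end{equation}
where $B_n$ is the coefficient of $\ell$ in $g_n$.

For the ${}^1S_0$ channel,
\begin{equation}
g_S=x(1+2\eta)+2\eta\ell,\quad h_S=-4\eta(x+\ell),\quad
U_S=-2\eta^2,\quad R_S=x.
\end{equation}
For the helicity-summed $P$ waves,
\begin{subequations}
\begin{align}
g_0&=\frac{8x}{9\eta}+\frac x9(59+26\eta)+2(2+3\eta)\ell,&
U_0&=-\frac29(6+30\eta+13\eta^2),\nonumber\\
h_0&=\frac{8x}{9\eta}-\frac{4x}9(16+13\eta)-12\eta\ell,&
R_0&=\frac x9(19-24\eta),\\
g_1&=\frac{8x}{3\eta}-\frac{2x}3(5-4\eta),&
U_1&=-\frac23(3-9\eta+4\eta^2),\nonumber\\
h_1&=\frac{8x}{3\eta}+\frac{4x}3(5-4\eta)+4\ell,&
R_1&=\frac{2x}3(2+3\eta),\\
g_2&=\frac{40x}{9\eta}+\frac{10x}9(7+4\eta)+8(1+\eta)\ell,&
U_2&=-\frac29(21+33\eta+20\eta^2),\nonumber\\
h_2&=\frac{40x}{9\eta}-\frac{4x}9(17+20\eta)+4(1-4\eta)\ell,&
R_2&=\frac{2x}9(16-15\eta).
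\end{align}
\end{subequations}
Their sum gives the unpolarized ${}^3P_J^{[8]}$ channel:
\begin{align}
g_\psi&=\frac{8x}\eta+x(11+10\eta)+2(6+7\eta)\ell,&
U_\psi&=-8-8\eta-10\eta^2,\nonumber\\
h_\psi&=\frac{8x}\eta-4x(2+5\eta)+4(2-7\eta)\ell,&
R_\psi&=x(7-4\eta).
\end{align}
The longitudinal ${}^3P_J^{[8]}$ channel has
\begin{align}
g_{\psi_L}&=g_S-\frac{4\eta(5+\eta)}x
-\frac{8\eta(1+2\eta)}{x^2}\,\ell,\nonumber\\
h_{\psi_L}&=\frac{8x}\eta-8(1+\eta)-4x\eta
+4\Big(2-\eta-\frac{4\eta}x\Big)\ell,\nonumber\\
U_{\psi_L}&=U_S+\frac{4\eta^2(4+\eta)}{x^2},\qquad
R_{\psi_L}=R_S-\frac{4\eta(2-\eta)}x.
\end{align}

For the polarized $\chi_{cJ}$, we first record the functions that belong
to the weight $(ab/\xi)^2$:
\begin{gather}
g_*=\frac{4(1+10\eta+\eta^2)}{3\eta x^3}+\frac{8(1+\eta)}{x^4}\,\ell,
\nonumber\\
U_*=-\frac{4(3+9\eta+\eta^2)}{3x^4},\qquad
R_*=\frac{2(1-3\eta)}{3x^3}.
\end{gather}
Then
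\begin{subequations}
\begin{align}
g_{11}&=\frac{4x(1-x\eta)}{3\eta},&
U_{11}&=\frac{4\eta(3-\eta)(1-x\eta)}{3x^2},\nonumber\\
h_{11}&=h_1+\frac{8\eta}{x^2}\Big(\ell+x+\frac{x^2}2+\frac{x^3}3\Big),&
R_{11}&=\frac{8(1-x\eta)}{3x},\\
g_{22}&=\frac{4x^3}{3\eta}+(1+\eta^4)g_*,&
U_{22}&=-\frac{4\eta^2}3+(1+\eta^4)U_*,\nonumber\\
h_{22}&=\frac{8\eta(1-5\eta-2\eta^2)}{3x}-\frac{16\eta^3}{x^2}\,\ell,&
R_{22}&=(1+x^4+\eta^4)R_*.
\end{align}
\end{subequations}
With $X$ standing for $g$, $U$, or $R$,
\begin{equation}
X_{21}=X_{11}-4\eta(1+\eta^2)X_*,\qquad
h_{21}=h_{11}-\frac2\eta\,h_{22}.
\end{equation}
Finally, $X_{10}=X_1-X_{11}$ and $X_{20}=X_2-X_{21}-X_{22}$, and the
same two relations hold for $h$.

\subsection{Mellin moments}

With $\tilde f(N)=\int_0^1dz\,z^{N-1}f(z)$, Eq.~(\ref{main}) takes the
form
\begin{subequations}
\label{mellin}
\begin{align}
\tilde D^{(3)}_{q\to n}&=\frac{\alpha_sC_F}{2\pi}\,\kappa_n
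\Big[\tilde p\,\tilde g_n\ln\frac{\mu_f^2}{M^2}+{\cal K}_n\Big],\\
{\cal K}_n&=\phi\,\tilde g_n-\tilde p\,\tilde j_n
+\frac{2\tilde h_n}{N(N-1)},\qquad
\tilde p=\frac{N^2+N+2}{(N-1)N(N+1)},\\
\phi&=\frac{2S_1(N-1)}{N-1}-\frac{2S_1(N)}N
+\frac{S_1(N+1)-1}{N+1}-\tilde p,
\end{align}
\end{subequations}
where $S_1$ is the analytically continued harmonic sum. The moments of
$g_n$, $h_n$, and $j_n$ are given term by term by Eq.~(\ref{rules}).

Equation~(\ref{mellin}) can be used directly in the Mellin-space
evolution of Ref.~\cite{Source}. It adds $2n_f\tilde D^{(3)}_{q\to n}$
to the flavor-singlet boundary value at $\mu_0=2m$, where $n_f$ is the
number of light flavors. The subtraction that removes the overlap with
the order-$\alpha_s^4$ calculation is unchanged.

\subsection{Comparison with known results}

We have made four analytic checks.

(i) At $s=M^2$, the sum of the kernels (\ref{fhat}) is
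$p(y)\ln[\mu_f^2/(\bar yM^2)]-2y$. Together with Eq.~(\ref{S18}), this
reproduces the order-$\alpha_s^2$ light-quark FF into ${}^3S_1^{[8]}$,
Eq.~(C34) of Ref.~\cite{MQZ1}.

(ii) The functions $\kappa_ng_J$ equal $(2J+1)/(2N_c)$ times the gluon
FFs in Eqs.~(31a), (31c), and (31e) of Ref.~\cite{HKZ}. The factor comes
from the normalization of the LDMEs. Similarly, $g_{10}$ reproduces
Eq.~(B.2) of Ref.~\cite{MQZ2}. The agreement includes the endpoint
terms.

(iii) For a color-singlet ${}^1S_0$ state with radial wave function $R$,
the renormalized integrand of Eq.~(\ref{spectral}) with respect to
$dy\,ds$ is
\begin{equation}
\frac{\alpha_s^3|R(0)|^2}{9\pi^2my^2s^2}\Big\{(\xi^2+\bar\xi^2)
\Big[(1+\bar y^2)\Big(\ln\frac{\mu_f^2}{\bar ys}-1\Big)-y^2\Big]
+8\bar y\xi\bar\xi\Big\},
\end{equation}
with $\xi=\eta s/(s-M^2)$. This is identical to Eq.~(26) of
Ref.~\cite{ZZW} for a massless quark. That result was obtained in the
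Feynman gauge, so the agreement tests our decomposition at order
$\alpha_s^3$, including its longitudinal term.

(iv) Rotational invariance requires $\sum_\lambda(2W_T+W_L)$ to depend
on $r$ alone. For $J=0,1,2$, Table~\ref{tab:W} gives $(3-r)^2/(6r^2)$,
$1+1/r$, and $1/3+1/r+2/r^2$, respectively.

\subsection{Size of the corrections}

The PPCSs behave roughly as $z^4$ at large $z$ \cite{Source}. The moment
$N=5$ therefore indicates the effect of an FF on the cross section. At
this moment $\tilde p=4/15$ and $\phi=31/300$. Table~\ref{tab:N5} lists
the values of the closed forms. The leading-logarithmic approximation
drops ${\cal K}_n$, so the last column is to be compared with
$\ln(\mu_f^2/M^2)$. For charmonium this logarithm is about $7$ at
$\mu_f=100$~GeV.

\begin{table}[ht]
\caption{\label{tab:N5}Moments at $N=5$ for $\mu_\Lambda=m$.}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
$n$&$\tilde g_n$&$\tilde j_n$&$\tilde h_n$&${\cal K}_n$
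&${\cal K}_n/(\tilde p\tilde g_n)$\\ \hline
$S$&$0.118$&$0.142$&$0.098$&$-0.016$&$-0.50$\\
$00$&$-2.147$&$0.178$&$-2.156$&$-0.485$&$0.85$\\
$10$&$-2.089$&$0.809$&$0.125$&$-0.419$&$0.75$\\
$11$&$-2.311$&$0.522$&$-4.542$&$-0.832$&$1.35$\\
$20$&$-0.778$&$0.256$&$-3.763$&$-0.525$&$2.53$\\
$21$&$-2.764$&$0.367$&$-5.200$&$-0.903$&$1.23$\\
$22$&$-5.386$&$0.782$&$0.037$&$-0.761$&$0.53$\\
$\psi$&$-15.473$&$2.914$&$-15.498$&$-3.926$&$0.95$\\
$\psi_L$&$0.191$&$0.195$&$-15.783$&$-1.611$&$-31.6$
\end{tabular}
\end{ruledtabular}
\end{table}

For $\alpha_s=0.26$ and $\mu_f=M$, the ratio
$\tilde D^{(3)}_{q\to n}/\tilde D^{(2)}_{g\to n}$ is $-0.7\%$ for
${}^1S_0$ and $1.4\%$ for unpolarized ${}^3P_J^{[8]}$. It ranges from
$0.8\%$ to $3.7\%$ over the $\chi_{cJ}$ helicities.

For the longitudinal ${}^3P_J^{[8]}$ channel, the ratio is $-47\%$. The
order-$\alpha_s^3$ moment has the opposite sign to its logarithmic
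approximation whenever $0<\ln(\mu_f^2/M^2)<31$, which covers all
collider energies. The cause can be seen in Table~\ref{tab:W}. Soft
emission preserves the spin of the pair, so a transverse gluon cannot
produce a longitudinal $\psi$ with a soft enhancement. A longitudinal
gluon can do so, but its emission carries no collinear logarithm and is
not generated by evolution. The effect grows with $N$: from
$\tilde g_{\psi_L},\tilde j_{\psi_L}\sim1/N$ and
$\tilde h_{\psi_L}=-8\ln N+O(1)$, we find
\begin{equation}
\frac{{\cal K}_{\psi_L}}{\tilde p\,\tilde g_{\psi_L}}=-15\ln N+O(1).
\end{equation}

The separation between channels depends on $\mu_\Lambda$.
Equations~(\ref{S18})--(\ref{Delta}) show that the $\mu_\Lambda$
dependence of $h_{\psi_L}$ cancels that of the LDME in the longitudinal
$q\to{}^3S_1^{[8]}$ contribution. Reference~\cite{Source} includes the
latter contribution without its $P$-wave counterpart.
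Equation~(\ref{main}) restores the cancellation.

\section{Summary and Discussion\label{sec:sum}}

We have obtained the order-$\alpha_s^3$ light-quark FFs into
${}^3P_J^{[1]}$ and ${}^3P_J^{[8]}$ pairs for each quarkonium helicity,
together with analytic moments of the ${}^1S_0^{[1,8]}$ FFs. The soft
divergence is absorbed by the standard ${}^3S_1^{[8]}$ LDME, separately
for each polarization of the virtual gluon. With the gluon FFs of
Refs.~\cite{S0,ZMMC}, all three terms of Eq.~(\ref{LP5}) are now known
for unpolarized production in these channels.

The new terms are small in the unpolarized channels. In the longitudinal
${}^3P_J^{[8]}$ channel they reverse the sign of the order-$\alpha_s^3$
quark moment, and so they should be included in LP calculations of the
$J/\psi$ and $\psi(2S)$ polarizations. Their effect on the observed
polarization depends on the LDMEs and on the cancellation against the
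${}^3S_1^{[8]}$ channel. We have not convolved the FFs with the PPCSs or
refitted the LDMEs, and we make no claim about agreement with the data.

A full LP prediction at order $\alpha_s^5$ requires further
order-$\alpha_s^3$ ingredients that, to our knowledge, are not yet
available. They include the light-quark FF into ${}^3S_1^{[8]}$, the
endpoint term of the gluon FF into ${}^3S_1^{[8]}$, the polarized
$P$-wave gluon FFs, and the $P$-wave FFs of the heavy quark itself.

\appendix*
\section{Integrals and Mellin transforms}

With $a=(\xi-\eta)/x$ and $b=(1-\xi)/x$, each weight in
Table~\ref{tab:W} takes the form $W=\sum_{k=-2}^2c_k\xi^k$, where the
$c_k$ depend only on $x$. Direct integration gives
\begin{equation}
\frac4\eta\int_\eta^1d\xi\,W=\frac{4x}\eta\Big[\frac{c_{-2}}\eta+c_0
+\frac{1+\eta}2c_1+\frac{1+\eta+\eta^2}3c_2\Big]
-\frac{4c_{-1}}\eta\,\ell.
\end{equation}
For $j_n$ we need $I_k=\int_\eta^1d\xi\,\xi^k\ln[\xi/(\xi-\eta)]$. We
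change variables to $\eta/\xi$ for $k<0$ and integrate by parts for
$k\geq0$. The results are
\begin{subequations}
\begin{align}
I_{-2}&=\frac x\eta(1-\ln x),\qquad I_{-1}={\rm Li}_2(x)+\ell\ln x,\\
I_k&=\frac1{k+1}\Big[-(1-\eta^{k+1})\ln x-\eta^{k+1}\ell
+\sum_{i=1}^k\frac{\eta^{k+1-i}-\eta^{k+1}}i\Big],\quad k\geq0.
\end{align}
\end{subequations}
These give Eq.~(\ref{jform}), with
\begin{gather}
B=-\frac{4c_{-1}}\eta,\qquad
U=-4\Big(c_0+\frac\eta2c_1+\frac{\eta^2}3c_2\Big),\nonumber\\
R=4x\Big(\frac{c_{-2}}{\eta^2}+\frac{c_1}2+\frac{1+3\eta}6c_2\Big).
\end{gather}
For example, the transverse weight for $n=\psi$ has $c_{-2}=7\eta^2/4$,
$c_{-1}=-3\eta-7\eta^2/2$, $c_0=2+2\eta+7\eta^2/2$, $c_1=-2\eta$, and
$c_2=0$.

The required Mellin transforms are
\begin{gather}
1\to\frac1N,\qquad\frac1{(1-x)_+}\to-S_1(N-1),\nonumber\\
\ell\to-\frac{S_1(N)}N,\qquad
{\rm Li}_2(x)\to\frac{\pi^2}{6N}-\frac{S_1(N)}{N^2}.
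\label{rules}
\end{gather}
A factor $x^k$ shifts $N$ to $N+k$, and a factor $\ln x$ acts as
$\partial/\partial N$. These rules apply term by term for
${\rm Re}\,N>4$. The negative powers of $x$ cancel in each $g_n$, $h_n$,
and $j_n$ because the weights are bounded. Hence Eq.~(\ref{mellin})
continues analytically to ${\rm Re}\,N>1$.

\end{document}
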